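\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rem}{rem}

\begin{document}

\title[Undecidability of local fields with an automorphism]
{Undecidability of local fields with an automorphism of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be a local field of characteristic $p$ with finite residue field
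and let $h$ be any automorphism of $\K$ of infinite order. We prove that the
difference field $(\K,h)$ interprets arithmetic and is therefore undecidable.
The same holds for a ramified $\Z_p$-extension of a $p$-adic field, and for
its completion, taken with any non-trivial element of the Galois group.
For the cyclotomic tower with the automorphism $\zeta\mapsto\zeta^c$, where
$c>1$ is an integer, we show that even Hilbert's tenth problem for difference
equations is unsolvable. This is true over the tower itself, over its
completion, over its field of norms and over its tilt.
\end{abstract}

\maketitle

\section*{Introduction}

We fix a prime number $p$ (the case $p=2$ is included) and a finite field
$k=\F_q$ of characteristic $p$.

A difference field $(M,h)$ is a field $M$ together with an automorphism $h$.
It is called decidable if some algorithm recognizes the first order sentences
of the language $\{0,1,+,-,\cdot,h\}$ which are true in it. Hilbert's tenth
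problem for $(M,h)$ asks for less: the algorithm must only tell whether a finite
system
\begin{equation}\label{E0}
P_i(x_1,\dots,x_n,h(x_1),\dots,h(x_n))=0,\qquad 1\leqslant i\leqslant m,
\end{equation}
where the polynomials $P_i$ have integer coefficients, is solvable in $M$.

By Ax--Kochen \cite{AK} and Ershov \cite{Er}, the field $\Q_p$ is decidable.
Their theory has been extended to several classes of valued difference fields.
B\'elair, Macintyre and Scanlon \cite{BMS} proved that the completed maximal
unramified extension of $\Q_p$ with its Frobenius automorphism is decidable.
Residue characteristic $0$ is treated in \cite{AD,DO}, and contracting
endomorphisms in any characteristic are treated in \cite{DH}.

These results do not cover wildly ramified automorphisms, which are the ones
occurring in Iwasawa theory and $p$-adic Hodge theory. If $K$ is a finite
extension of $\Q_p$ and $K_\infty/K$ is a ramified $\Z_p$-extension, then
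$\Gal(K_\infty/K)$ acts on four fields: on $K_\infty$, on its completion
$\wh K_\infty$, on the field of norms $\K\simeq k((t))$, and on the completed
perfection of $\K$, which is the tilt of $\wh K_\infty$, cf. \cite{Wi1}.
Conversely, each wildly ramified automorphism of $k((t))$ of infinite order
comes from a $\Z_p$-extension of a local field of characteristic $0$ or $p$,
\cite{Wi2}. One is led to ask whether the theorem of \cite{BMS} has a
counterpart for these fields. As far as we know, this has been open even for
the cyclotomic tower and for the automorphism $t\mapsto t+t^2$ of $\F_p((t))$.

The classical negative results in this area use a cross-section. The field
$k((t))$ with a predicate for the powers of $t$ is undecidable \cite{BDL}, and
so is its existential theory \cite{Ph}; for an analogue in characteristic $0$
see \cite{Ka}. An automorphism does not supply any evident discrete set of
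this kind. Its fixed field is finite, and in general the series $h(t)$ is
transcendental over $k(t)$.

We show that the answer is nevertheless negative. The main result, obtained in
Sections \ref{S2} and \ref{S3}, holds for every automorphism of infinite order,
cf. Theorem \ref{T3.2}:
\medskip

$\bullet$\ {\it If $h$ is an automorphism of $k((t))$ of infinite order, then
$(k((t)),h)$ interprets $(\N,+,\cdot)$ without parameters. In particular, it is
undecidable.}
\medskip

The essential point is to produce definable finite sets of unbounded size. We
prove that, for suitable $a$, the single equation
$$(x-h(x))(1-tx)=a$$
has as many isolated solutions as we like. They are obtained by deforming the
elements $t^{q^l}$, which satisfy an analytic difference equation. In place of
Hensel's lemma we use the fact that a certain underdetermined linear system has
a right inverse given by a difference operator. This is an analogue of
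Gromov's observation on underdetermined differential systems,
\cite[2.3.8]{Gr}. The same right inverse lets us define all relations on our
finite sets. The passage from such a coding to arithmetic is standard,
cf. e.g. \cite{CJ}.

In Section \ref{S4} we pass to characteristic $0$. Theorem \ref{T4.1} says
that $\N$ is definable in $(K_\infty,\gamma)$ and in $(\wh K_\infty,\gamma)$,
for every ramified $\Z_p$-extension and every $\gamma\ne1$ in its Galois group.
In the cyclotomic case existential quantifiers are enough,
cf. Theorems \ref{T4.3} and \ref{T5.3}:
\medskip

$\bullet$\ {\it Let $c>1$ be an integer prime to $p$. Hilbert's tenth problem
for $(M,\gamma)$ is unsolvable in the following cases:

{\rm a)} $M$ is $K(\mu_{p^\infty})$ or its completion, $[K:\Q_p]<\infty$, and
$\gamma$ is an element of $\Gal(K(\mu_{p^\infty})/K)$ such that
$\gamma(\zeta)=\zeta^c$ for all $\zeta\in\mu_{p^\infty}$;

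{\rm b)} $M$ is $k((T))$ or its completed perfection, $\gamma|_k=\id$ and
$\gamma(1+T)=(1+T)^c$.}
\medskip

For the fields in b) and for equations not involving $\gamma$, an algorithm
does exist, by Anscombe and Fehm \cite{AF}.

\begin{remark}
Our method says nothing about automorphisms of finite order. In particular, it
does not settle the decidability of the field $k((t))$ itself. We also do not
know whether Hilbert's tenth problem for $(k((t)),h)$ is unsolvable for every
$h$ of infinite order.
\end{remark}

{\bf Notation.} The set $\N$ contains $0$. The fixed field of $(M,h)$ is
$M^h$, and $(h-1)M$ is the set of all $h(y)-y$ with $y\in M$. If $P$ is a
polynomial over $M$, then $P^h$ is obtained by applying $h$ to its
coefficients. A valued field $M$ has valuation $v$ and valuation ring $O_M$.
The valuation of a vector or of a polynomial is the least valuation of its
coordinates or coefficients.

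\section{Preliminaries}\label{S1}

\subsection{Definable and Diophantine sets}\label{S1.1}

Let $(M,h)$ be a difference field. ``Definable'' always means first order
definable without parameters. A subset of $M^n$ is Diophantine if it is a
projection of the set of solutions of a system \eqref{E0}. The set $M^*$ is
Diophantine, and so are projections, finite unions and finite intersections of
Diophantine sets.

If $m\geqslant1$, a set which is definable (Diophantine) in $(M,h^m)$ is
definable (Diophantine) in $(M,h)$. So in all our theorems we are free to
replace the automorphism by a positive power of it.

We shall use Matiyasevich's theorem \cite{Ma}, that no algorithm decides the
solvability of polynomial equations in $\N$, and the following theorem of Fehm
\cite{Fe}:
\medskip

$\bullet$\ {\it if $M$ is a henselian valued field with finite residue field,
then $O_M$ is defined in $M$ by an existential formula of the language of
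rings without parameters.}
\medskip

In particular, every automorphism of $k((t))$ preserves the valuation.

\subsection{An underdetermined linear system}\label{S1.2}

Let $(M,h)$ be a difference field and $g_1,\dots,g_n\in M$. Define the
additive map $L:M^{n+1}\to M^n$ by
$$L(w,y_1,\dots,y_n)=\bigl(h(y_j)-y_j+wg_j\bigr)_{1\leqslant j\leqslant n}\,.$$

\begin{Prop}\label{P1.1}
If $g_1,\dots,g_n$ are linearly independent over $M^h$, then there is an
additive map $S:M^n\to M^{n+1}$ such that $L\circ S=\id$. If $h$ preserves a
valuation $v:M^*\to\Z$, then $S$ can be chosen so that, for some $C\in\N$,
$$v(S(e))\geqslant v(e)-C\quad\text{for all } e\in M^n.$$
\end{Prop}

\begin{proof}
We first recall why the Casorati matrix
$(h^i(g_j))_{0\leqslant i<n,\,1\leqslant j\leqslant n}$ is invertible.
Let $V_s\subset M^n$ be the span of its first $s$ rows. If the matrix is
singular, then $V_s=V_{s+1}$ for some $1\leqslant s<n$, and hence
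$h(V_s)=V_s$. The reduced echelon basis of $V_s$ is unique, so it is fixed by
$h$. Thus $V_s$ lies in a hyperplane defined over $M^h$. Since
$(g_1,\dots,g_n)\in V_s$, this contradicts the assumption.

Therefore, for $e=(e_j)\in M^n$ there are unique $b_0,\dots,b_{n-1}\in M$ with
$\sum_i b_ih^i(g_j)=e_j$ for all $j$, and they depend $M$-linearly on $e$. Put
$$w=\sum_{0\leqslant i<n}h^{-i}(b_i),\qquad
y_j=\sum_{0\leqslant i<n}\ \sum_{l=1}^{i}h^{-l}\bigl(b_ih^i(g_j)\bigr).$$
Then
$$h(y_j)-y_j=\sum_i(1-h^{-i})\bigl(b_ih^i(g_j)\bigr)=e_j-wg_j\,,$$
and we can take $S(e)=(w,y_1,\dots,y_n)$. The estimate for $v(S(e))$ is clear
from these formulas.
\end{proof}

\subsection{Normalized traces, \cite{Ta}}\label{S1.3}

Suppose $[K:\Q_p]<\infty$, $K_\infty/K$ is a totally ramified
$\Z_p$-extension and $\gamma$ is a topological generator of its Galois group.
For $x\in K_\infty$, let $R(x)\in K$ be the average of the conjugates of $x$
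over $K$. Tate proved the following, cf. \cite{Ta}, Subsection 3.1,
Propositions 6 and 7:
\medskip

$\bullet$\ {\it $R$ extends to a continuous $K$-linear projection
$R:\wh K_\infty\to K$, and $\gamma-1$ is bijective on its kernel;}
\medskip

$\bullet$\ {\it if $\lambda$ is a principal unit of $K$ which is not a root of
unity, then $\gamma-\lambda$ is bijective on $\wh K_\infty$.}
\medskip

Consequently, if $M$ is $K_\infty$ or $\wh K_\infty$, then
\begin{equation}\label{E1.1}
M^\gamma=K,\qquad (\gamma-1)M=\{x\in M\ |\ R(x)=0\}.
\end{equation}
(For $M=K_\infty$ use the additive form of Hilbert's Theorem 90.)

\subsection{The cyclotomic field of norms, \cite{Wi1}}\label{S1.4}

Let $K=W(k)[1/p]$ and $K_\infty=K(\mu_{p^\infty})$. The tilt
$\wh K_\infty^\flat$ consists of the sequences $(x_n)_{n\geqslant0}$ in
$\wh K_\infty$ with $x_{n+1}^p=x_n$. Multiplication and the Galois action are
componentwise. Choose such a sequence $\varepsilon=(\zeta_n)$, where $\zeta_n$
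is a root of unity of order $p^n$, and put $T=\varepsilon-1$.

The field of norms of $K_\infty/K$ is $k((T))$, and $\wh K_\infty^\flat$ is
its completed perfection. The element of $\Gal(K_\infty/K)$ which raises
$\mu_{p^\infty}$ to the power $c\in\Z_p^*$ acts trivially on $k$ and sends
$1+T$ to $(1+T)^c$. The sequences with all $x_n\in\mu_{p^\infty}$ form the
group $\varepsilon^{\Q_p}$.

\section{The sets $\X(a)$}\label{S2}

In this section and the next one $\K=k((t))$, $O=k[[t]]$, and $h$ is an
automorphism of $\K$ of infinite order. The ring $O/t^4O$ is finite, so after
replacing $h$ by a power we can assume that
\begin{equation}\label{E2.1}
h|_k=\id,\qquad h(t)=f(t),\quad\text{where } f\in Y+Y^4k[[Y]].
\end{equation}

\subsection{Statement of the result}\label{S2.1}

\begin{Lem}\label{L2.1}
$\K^h=k$ and $1\notin(h-1)\K$.
\end{Lem}

\begin{proof}
If $\K^h\ne k$, then $h$ fixes some $x\ne0$ with $v(x)>0$. It then fixes the
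subfield $k((x))$, over which $\K$ is finite, and so has finite order.
If $h(y)=y+1$, then $y^p-y\in\K^h=k$. Hence $y\in k$ and $h(y)=y$, a
contradiction.
\end{proof}

For $a\in O$, set $F_a(Y)=Y-a/(1-tY)$ and
$$\X(a)=\{x\in O\ |\ h(x)=F_a(x)\}=\{x\in O\ |\ (x-h(x))(1-tx)=a\}.$$

\begin{Prop}\label{P2.2}
For any $r\geqslant1$, there is $a\in O$ such that $\X(a)$ has at least $r$
isolated points.
\end{Prop}

The proof occupies the rest of the section.

\subsection{The group $\B$}\label{S2.2}

Let $\B$ be the closure of the subgroup $\{h(x)/x\ |\ x\in\K^*\}$ of $1+tO$.

\begin{Lem}\label{L2.3}
If $x\in\X(a)$ and $F_a'(x)\notin\B$, then $x$ is isolated in $\X(a)$.
\end{Lem}

\begin{proof}
If $x+\delta\in\X(a)$ and $\delta\ne0$, then
$$\frac{F_a(x+\delta)-F_a(x)}{\delta}=\frac{h(\delta)}{\delta}\in\B.$$
If $\delta$ could be arbitrarily small, we would get $F_a'(x)\in\B$.
\end{proof}

\begin{Lem}\label{L2.4}
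$\B$ is nowhere dense in $\K$.
\end{Lem}

\begin{proof}
A subgroup of the compact group $1+tO$ with non-empty interior has finite
index. So it is enough to show that the index of $\B$ is infinite.

For $s\geqslant2$, consider the finite group $A=(1+tO)/(1+t^{p^s}O)$ and its
endomorphism $\partial:x\mapsto h(x)/x$. The image of $\B$ in $A$ is generated
by $\partial A$ and $h(t)/t$. Since $A$ is killed by $p^s$ and
$(A:\partial A)=|\Ker\partial|$, this image has index at least
$|\Ker\partial|/p^s$.

Put $j_0=2$ if $p\ne2$, and $j_0=3$ if $p=2$. The numbers
$$m=p^s-jp^l,\qquad j\in\{1,j_0\},\quad 0\leqslant l\leqslant s-2,$$
are $2(s-1)$ distinct integers in the interval $(0,p^s)$. As $p^l$ divides
$m$, condition \eqref{E2.1} gives $h(t^m)\equiv t^m\bmod t^{m+3p^l}$, and
$m+3p^l\geqslant p^s$. Thus $1+t^m\in\Ker\partial$ for all these $m$, and
$|\Ker\partial|\geqslant p^{2(s-1)}$. So the index of $\B$ is at least
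$p^{s-2}$ for every $s$.
\end{proof}

\subsection{The series $g$}\label{S2.3}

Fix $r\geqslant1$ and put $n=2r$. Identify $\K^n$ with the space of
polynomials $y\in\K[Y]$ of degree $<n$, and consider the map
$$L(a,y)=y^h-y+a\sum_{0\leqslant j<n}t^jY^j$$
from $\K^{n+1}$ to $\K^n$. The elements $1,t,\dots,t^{n-1}$ are linearly
independent over $\K^h=k$. Proposition \ref{P1.1} provides an additive right
inverse $S$ of $L$ and $C\in\N$ such that $v(S(e))\geqslant v(e)-C$ for all
$e$. Having fixed $C$, choose a power $N$ of $q$ with
$$N\geqslant 2C+1.$$

For $1\leqslant j\leqslant r$, set $\xi_j=t^{(q^j-1)N}$. These are distinct
elements of $t^NO$. Set also
$$g_0(Y)=\frac{f(t^NY)}{f(t^N)},\qquad \Pi(Y)=\prod_{j=1}^r(Y-\xi_j).$$
The coefficients of $f$ lie in $k$, so $h(t^{q^l})=f(t^{q^l})$ for all
$l\geqslant0$. Applying this to $t^N$ and to $t^N\xi_j=t^{q^jN}$ we obtain
$h(\xi_j)=g_0(\xi_j)$.

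Since $\Pi'(\xi_j)\ne0$, Lemma \ref{L2.4} shows that the elements $\eta$ with
$g_0'(\xi_j)+\eta\Pi'(\xi_j)\in\B$ form a nowhere dense set. Choose
$\eta\in t^NO$ outside these $r$ sets and put $g=g_0+\eta\Pi$. Then
$g\in O[[Y]]$,
\begin{equation}\label{E2.2}
g\equiv Y,\quad \Pi^2\equiv Y^n\quad\bmod t^NO[[Y]],
\end{equation}
and for $1\leqslant j\leqslant r$,
\begin{equation}\label{E2.3}
h(\xi_j)=g(\xi_j),\qquad g'(\xi_j)\notin\B.
\end{equation}

\subsection{The polynomial $H$}\label{S2.4}

We now find a change of variable which transforms $g$ into some $F_a$, to first
order at all the points $\xi_j$.

\begin{Lem}\label{L2.5}
There are $a\in tO$ and $H\in Y+tO[Y]$ such that
$$H^h(g(Y))\equiv F_a(H(Y))\ \bmod\Pi^2O[[Y]].$$
\end{Lem}

\begin{proof}
Let $\rem:O[[Y]]\to O^n$ be the remainder of Weierstrass division by $\Pi^2$.
This map is $O$-linear. By \eqref{E2.2} it agrees modulo $t^N$ with the
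deletion of all terms of degree $\geqslant n$.

We look for $H=Y+y$, where $z=(a,y)$ belongs to the ball
$\mathcal D=(t^{C+1}O)^{n+1}$. We have
$$H^h(g)-F_a(H)=(g-Y)+y^h(g)-y+\frac{a}{1-tH}\,.$$
So the required congruence means that $L(z)+E(z)=0$, where
$$E(z)=\rem(g-Y)+\rem\bigl(y^h(g)-y^h\bigr)+aQ(y),$$
$$Q(y)=\rem\Bigl(\frac1{1-t(Y+y)}\Bigr)-\sum_{0\leqslant j<n}t^jY^j.$$

Take $z=(a,y)$ and $\tilde z=(\tilde a,\tilde y)$ in $\mathcal D$.
From \eqref{E2.2} and $N\geqslant C+1$ we obtain:
\medskip

a) $v(E(0))=v(\rem(g-Y))\geqslant N\geqslant2C+1$;
\medskip

b) the term $\rem(y^h(g)-y^h)$ is additive in $y$ and has valuation at least
$v(y)+N$;
\medskip

c) $v(Q(y))\geqslant C+1$ and $v(Q(y)-Q(\tilde y))\geqslant v(y-\tilde y)$.
\medskip

Since
$aQ(y)-\tilde aQ(\tilde y)=(a-\tilde a)Q(y)+\tilde a(Q(y)-Q(\tilde y))$,
properties b) and c) give
$$v(E(z)-E(\tilde z))\geqslant v(z-\tilde z)+C+1.$$
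Together with a) this shows that $v(E(z))\geqslant2C+1$ on $\mathcal D$.
Therefore, the map $z\mapsto-S(E(z))$ sends $\mathcal D$ to itself and
increases the valuation of differences by at least $1$. It has a fixed point
$z$, because $\mathcal D$ is complete. For this point,
$L(z)=-L(S(E(z)))=-E(z)$.
\end{proof}

\subsection{Proof of Proposition \ref{P2.2}}\label{S2.5}

Take $a$ and $H$ from Lemma \ref{L2.5} and put $x_j=H(\xi_j)$,
$u_j=H'(\xi_j)$. As $H\equiv Y\bmod t$, the $x_j\in O$ are distinct and the
$u_j$ are units. Evaluate the congruence of Lemma \ref{L2.5} at $\xi_j$ and
use \eqref{E2.3}:
$$h(x_j)=H^h(h(\xi_j))=H^h(g(\xi_j))=F_a(x_j).$$
So $x_j\in\X(a)$. Since $\xi_j$ is a double root of $\Pi^2$, we can also
evaluate the derivative of the congruence at $\xi_j$. This gives
$$h(u_j)\,g'(\xi_j)=F_a'(x_j)\,u_j\,.$$
Here $h(u_j)/u_j$ belongs to the group $\B$ and $g'(\xi_j)$ does not. Hence
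$F_a'(x_j)\notin\B$, and by Lemma \ref{L2.3} the points $x_1,\dots,x_r$ are
isolated in $\X(a)$. \qed

\section{Arithmetic in $(\K,h)$}\label{S3}

\subsection{Relations on finite sets}\label{S3.1}

For $s,z,w\in\K$ and $m\geqslant1$, let $\mathcal R_m(s,z,w)$ be the set of
all $(x_1,\dots,x_m)\in\K^m$ such that
$$w\in(z-x_1-sx_2-\dots-s^{m-1}x_m)\cdot(h-1)\K\,.$$
For fixed $m$, this is a definable condition on $s,z,w,x_1,\dots,x_m$.

\begin{Prop}\label{P3.1}
If $B\subset\K^m$ is finite, then every subset $A$ of $B$ has the form
$B\cap\mathcal R_m(s,z,w)$.
\end{Prop}

\begin{proof}
For all but finitely many $s$, the map
$\ell(x)=x_1+sx_2+\dots+s^{m-1}x_m$ is injective on $B$. Fix such an $s$.
The non-trivial $k$-linear combinations of the functions $1/(Y-\ell(x))$,
$x\in B$, form a finite set of non-zero rational functions. Choose $z\in\K$
different from all their zeros and poles. Then the elements
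$g_x=1/(z-\ell(x))$, $x\in B$, are linearly independent over $k=\K^h$.

Put $e_x=0$ for $x\in A$, and $e_x=1$ for $x\in B\setminus A$. By Proposition
\ref{P1.1} there is $w\in\K$ such that $wg_x\equiv e_x\bmod(h-1)\K$ for all
$x\in B$. By Lemma \ref{L2.1}, $wg_x\in(h-1)\K$ if and only if $x\in A$.
\end{proof}

\subsection{The interpretation}\label{S3.2}

\begin{Thm}\label{T3.2}
If $h$ is an automorphism of $\K=k((t))$ of infinite order, then $(\K,h)$
interprets $(\N,+,\cdot)$ without parameters. In particular, $(\K,h)$ is
undecidable.
\end{Thm}

\begin{proof}
We can assume \eqref{E2.1}. For $\tau,a\in\K$ and $\rho\in O\setminus\{0\}$,
let $B(\tau,a,\rho)$ be the set of those $x\in O$ which satisfy
$$(x-h(x))(1-\tau x)=a$$
and are the only solution of this equation in $x+\rho O$. This is a definable
condition on $x,\tau,a,\rho$, because $O$ is definable. Every set
$B(\tau,a,\rho)$ is finite, since it embeds into $O/\rho O$. The cardinalities
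of these sets are unbounded: take $\tau=t$, take $a$ from Proposition
\ref{P2.2}, and take $\rho$ sufficiently small.

Call a tuple $\alpha=(\tau,a,\rho,z,w)\in\K^5$ with $\rho\in O\setminus\{0\}$
a code, and attach to it the finite set
$$A_\alpha=B(\tau,a,\rho)\cap\mathcal R_1(1,z,w).$$
By Proposition \ref{P3.1} (for $m=1$ the value of $s$ is irrelevant), the map
$\alpha\mapsto|A_\alpha|$ from the definable set of codes to $\N$ is
surjective. For codes $\alpha,\beta,\delta$ we have:
\medskip

$\bullet$\ $|A_\alpha|=|A_\beta|$ if and only if some subset of
$A_\alpha\times A_\beta$ is the graph of a bijection;
\medskip

$\bullet$\ $|A_\alpha|+|A_\beta|=|A_\delta|$ if and only if some subsets of
$A_\alpha\times A_\delta$ and $A_\beta\times A_\delta$ are the graphs of
injections with complementary images;
\medskip

$\bullet$\ $|A_\alpha|\cdot|A_\beta|=|A_\delta|$ if and only if some subset of
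$A_\alpha\times A_\beta\times A_\delta$ is the graph of a bijection
$A_\alpha\times A_\beta\to A_\delta$.
\medskip

By Proposition \ref{P3.1}, each quantifier over subsets here can be replaced
by quantifiers over $s,z,w\in\K$. So all three relations on codes are
definable, and we have the required interpretation.
\end{proof}

\section{Ramified towers in characteristic $0$}\label{S4}

In this section $K$ is a finite extension of $\Q_p$.

\subsection{Arbitrary $\Z_p$-extensions}\label{S4.1}

\begin{Thm}\label{T4.1}
Suppose $K_\infty/K$ is a ramified $\Z_p$-extension,
$\gamma\in\Gal(K_\infty/K)$, $\gamma\ne1$, and $M$ is $K_\infty$ or
$\wh K_\infty$. Then $\N$ is definable in $(M,\gamma)$. In particular,
$(M,\gamma)$ is undecidable.
\end{Thm}

\begin{proof}
Replace $\gamma$ by a suitable power and $K$ by its fixed field. Then we are
in the situation of Subsection \ref{S1.3}. By \eqref{E1.1}, $K$ and the kernel
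of $R$ in $M$ are definable. So are $O_M$ and $O_K=O_M\cap K$, by Fehm's
theorem. For $x\in M\setminus K$ and $w\in M$, set
$$Z(x,w)=\{z\in K\ |\ R(w/(z-x))=0\}.$$

Every finite set $A\subset K$ has this form. Indeed, choose
$x\in K_\infty\setminus K$ of degree $d>|A|$ over $K$, with minimal polynomial
$P$. Put $Q(Y)=\prod_{a\in A}(Y-a)$ and $w=Q(x)/P'(x)$. Decomposition into
partial fractions gives, for $z\in K$,
$$\frac{Q(z)}{P(z)}=\sum_{0\leqslant i<d}\frac{\gamma^i(w)}{z-\gamma^i(x)}
=d\,R\Bigl(\frac w{z-x}\Bigr).$$

A subset $Z$ of the locally compact field $K$ is finite if and only if there
is $\rho\in K^*$ such that $\rho Z\subset O_K$ and distinct elements of $Z$
are incongruent modulo $\rho O_K$. So the finiteness of $Z(x,w)$ is a
definable condition on $x$ and $w$.

Finally, $m\in K$ belongs to $\N$ if and only if there is a finite set
$Z(x,w)$ which contains $0$ and, together with each element $z\ne m$, contains
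$z+1$.
\end{proof}

\subsection{The cyclotomic extension}\label{S4.2}

Let $K_\infty=K(\mu_{p^\infty})$, and let $M$ be $K_\infty$ or $\wh K_\infty$.
Suppose $\gamma\in\Gal(K_\infty/K)$ acts on $\mu_{p^\infty}$ by
$\zeta\mapsto\zeta^c$, where $c>1$ is an integer.

After replacing $\gamma$ by a power and $K$ by its fixed field, we can assume
that $K_\infty/K$ is totally ramified, that $\gamma$ topologically generates
its Galois group, and that $c$ topologically generates $1+p^\kappa\Z_p$ with
$\kappa\geqslant2$. Then Subsection \ref{S1.3} applies. Let $k=\F_q$ be the
residue field of $M$.

\begin{Lem}\label{L4.2}
$\{x^{q-1}\ |\ x\in M^*,\ \gamma(x)=x^c\}=\mu_{p^\infty}$. In particular,
$\mu_{p^\infty}$ is Diophantine in $(M,\gamma)$.
\end{Lem}

\begin{proof}
If $x\ne0$ and $\gamma(x)=x^c$, then $v(x)=0$ and $x^{q-1}$ is a principal
unit. Its logarithm lies in $\wh K_\infty$ and is killed by $\gamma-c$. By
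Tate's theorem the logarithm vanishes, i.e. $x^{q-1}\in\mu_{p^\infty}$. The
opposite inclusion holds because $q-1$ is prime to $p$.
\end{proof}

\begin{Thm}\label{T4.3}
$\N$ is Diophantine in $(M,\gamma)$. In particular, Hilbert's tenth problem
for $(M,\gamma)$ is unsolvable.
\end{Thm}

\begin{proof}
We claim that $z\in K$ belongs to $\N$ if and only if there are
$\zeta,\xi\in\mu_{p^\infty}$ with $\zeta^{p^\kappa}\ne1$ such that
$w=\zeta(1-\xi)/(1-\zeta)$ satisfies
\begin{equation}\label{E4.1}
R(w)=0,\qquad R\Bigl(\frac{w-z\zeta}{1-\zeta}\Bigr)=0.
\end{equation}
By \eqref{E1.1} and Lemma \ref{L4.2} these conditions are Diophantine.

Let $\zeta$ have order $p^n$, where $n>\kappa$. Put $d=p^{n-\kappa}$ and
$\omega=\zeta^d$. Then $\omega\in K$ has order $p^\kappa$, and the conjugates
of $\zeta$ over $K$ are the elements of $\zeta\mu_d$. Hence $R(\zeta^i)$
equals $\zeta^i$ if $d$ divides $i$, and equals $0$ otherwise. In particular,
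$$R\Bigl(\frac\zeta{1-\zeta}\Bigr)
=R\Bigl(\frac{\zeta+\dots+\zeta^d}{1-\omega}\Bigr)=\frac\omega{1-\omega}\ne0.$$

If $\xi$ is not a power of $\zeta$, then its trace to $K(\zeta)$ is zero, and
$R(w)=\omega/(1-\omega)\ne0$. If $\xi=\zeta^b$ with $0\leqslant b<p^n$, then
$w=\zeta+\dots+\zeta^b$ and $R(w)=\omega+\dots+\omega^{\lfloor b/d\rfloor}$.
As $\lfloor b/d\rfloor<p^\kappa$, the last sum vanishes only when it is empty.
So the first condition in \eqref{E4.1} means that $\xi=\zeta^b$ with
$0\leqslant b<d$.

For such $b$, the element
$$\frac{w-b\zeta}{1-\zeta}=-\sum_{1\leqslant j<i\leqslant b}\zeta^j$$
is killed by $R$. Therefore, the second condition in \eqref{E4.1} becomes
$(b-z)\omega/(1-\omega)=0$, i.e. $z=b$. Every $b\in\N$ occurs when $n$ is
large enough. This proves the claim, and it remains to apply Matiyasevich's
theorem.
\end{proof}

\section{The cyclotomic field of norms and the tilt}\label{S5}

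Let $M$ be $k((T))$ or its completed perfection $\wh K_\infty^\flat$,
cf. Subsection \ref{S1.4}. Suppose $\gamma|_k=\id$ and $\gamma(1+T)=(1+T)^c$,
where $c>1$ is an integer prime to $p$. As above, we can assume that $c$
topologically generates $1+p^\kappa\Z_p$ with $\kappa\geqslant2$.

Write $x\sim y$ if $x-y\in(\gamma-1)O_M$. By Fehm's theorem this relation is
Diophantine.

\subsection{The group $U$}\label{S5.1}

Consider the Diophantine set
$$U=\{x^{q-1}\ |\ x\in M^*,\ \gamma(x)=x^c\}.$$
It contains $\varepsilon=1+T$. Applying Lemma \ref{L4.2} to the components of
$x$ we see that $U\subset\varepsilon^{\Q_p}$.

Fix any $u\in U$, $u\ne1$. Then $u^{\Z_p}\subset U\subset u^{\Q_p}$. For
$b\in\Q_p^*$ we have $v(u^b-1)=p^{v_p(b)}v(u-1)$, and so
\begin{equation}\label{E5.1}
u^{\Z_p}=\{x\in U\ |\ x-1\in(u-1)O_M\}.
\end{equation}
We shall represent $b\in\Z_p$ by $u^b$. For $a\in\Z_p^*$ and $b\in\Z_p$, set
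$$w(a,b)=u^a\,\frac{1-u^b}{1-u^a}\in k[[u-1]],\qquad w(b)=w(1,b).$$

For $a\in\Z_p^*$, let $\gamma_a$ be the continuous $k$-automorphism
$u\mapsto u^a$ of $k[[u-1]]$. Then
\begin{equation}\label{E5.2}
\gamma_a(x)\sim x\quad\text{for } x\in k[[u-1]],\ a\in1+p^\kappa\Z_p\,.
\end{equation}
Indeed, if $a$ is a positive power of $c$, then $\gamma_a(x)-x$ lies in
$(\gamma-1)k[[u-1]]$. This set is compact, so we can pass to the limit.

\subsection{The maps $D_n$}\label{S5.2}

Let $O^\flat$ be the valuation ring of $\wh K_\infty^\flat$. It is the
$(u-1)$-adic completion of $\bigcup_m k[u^{1/p^m}]$. Hence, for $n\geqslant0$,
the ring $O^\flat/(u^{p^n}-1)$ has the $k$-basis
$\{u^a\ |\ a\in\Q_p/p^n\Z_p\}$. For $x\in O^\flat$, denote by $D_n(x)\in k$ the
coefficient of $u^0$ in the image of $x$. The automorphism $\gamma$ permutes
the basis and fixes $u^0$. Therefore, for $x,y\in O_M$,
\begin{equation}\label{E5.3}
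x\sim y\ \Longrightarrow\ D_n(x)=D_n(y)\quad\text{for all } n\geqslant0.
\end{equation}

\begin{Lem}\label{L5.1}
$D_n(w(a,b))$ is the digit at $p^n$ in the $p$-adic expansion of $b/a$,
regarded as an element of $\F_p$.
\end{Lem}

\begin{proof}
Both sides are continuous in $b$, so we can assume that $b/a=m\in\N$. Then
$w(a,b)=u^a+u^{2a}+\dots+u^{ma}$, and exactly $\lfloor m/p^n\rfloor$ of the
exponents are divisible by $p^n$.
\end{proof}

\subsection{A Diophantine model of arithmetic}\label{S5.3}

\begin{Prop}\label{P5.2}
{\rm a)} If $b_1,b_2,b_3\in\Z_p$, then $b_1b_2=b_3$ if and only if
$$w(1+p^\kappa b_1,\ b_2+p^\kappa b_3)\sim w(b_2).$$

{\rm b)} An element $b\in\Z_p$ belongs to $\N$ if and only if there is a
non-zero $e\in\Z_p$ such that, for $1\leqslant j\leqslant p$,
$$w(e+jb)\sim w(e)+w(jb),\qquad w(-e+jb)\sim w(-e)+w(jb).$$
\end{Prop}

\begin{proof}
a) Put $a=1+p^\kappa b_1$ and $b'=b_2+p^\kappa b_3$. The equality
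$b_1b_2=b_3$ is equivalent to $b'=ab_2$. If it holds, then
$w(a,b')=\gamma_a(w(b_2))\sim w(b_2)$ by \eqref{E5.2}. Conversely, if
$w(a,b')\sim w(b_2)$, then by \eqref{E5.3} and Lemma \ref{L5.1} the numbers
$b'/a$ and $b_2$ have the same digits.

b) For $m\in\N$ and $e\in\Z_p$ we have
$$w(e+m)-w(e)-w(m)=\sum_{i=1}^m\bigl(u^{e+i}-u^i\bigr).$$
Suppose $b\in\N$. Take for $e$ a power of $p$ so large that
$(\pm e+i)/i\in1+p^\kappa\Z_p$ for $1\leqslant i\leqslant pb$. Then
$u^{\pm e+i}\sim u^i$ by \eqref{E5.2}, and the required relations follow.

Conversely, assume these relations. By \eqref{E5.3} and Lemma \ref{L5.1}, each
digit of $\pm e+jb$ is congruent modulo $p$ to the sum of the corresponding
digits of $\pm e$ and $jb$. This means that no carry occurs in any of these
additions. Denote by $[x]_n$ the least non-negative residue of $x\in\Z_p$
modulo $p^n$. Then for all $n$,
$$[e]_n+[jb]_n<p^n,\qquad [-e]_n+[jb]_n<p^n.$$
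Let $n>v_p(e)$. Then $[e]_n+[-e]_n=p^n$, and adding the two inequalities we
get $[jb]_n<p^n/2$ for $1\leqslant j\leqslant p$. Induction on $j$ now gives
$[jb]_n=j[b]_n$. Taking $j=p$ we obtain $[b]_n<p^{n-1}$, i.e. the digit of $b$
at $p^{n-1}$ is zero. This holds for all large $n$, so $b\in\N$.
\end{proof}

\begin{Thm}\label{T5.3}
Let $M$ be $k((T))$ or its completed perfection. Suppose $\gamma|_k=\id$ and
$\gamma(1+T)=(1+T)^c$, where $c>1$ is an integer prime to $p$. Then Hilbert's
tenth problem for $(M,\gamma)$ is unsolvable.
\end{Thm}

\begin{proof}
A polynomial equation over $\N$ can be rewritten effectively as a system
$\Sigma$ of equations of the types $b_i=1$, $b_i+b_j=b_l$ and $b_ib_j=b_l$.
Introduce an unknown $u$, subject to $u\in U$ and $u\ne1$, and unknowns $x_i$
standing for $u^{b_i}$.

All elements $w(\cdot)$ and $w(\cdot,\cdot)$ in Proposition \ref{P5.2} are
fixed rational functions, with integer coefficients, of $u$ and of the
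elements $u^{b_i},u^b,u^e$. So by \eqref{E5.1} and Proposition \ref{P5.2}b),
the condition $x_i\in u^{\N}$ is Diophantine in $(u,x_i)$. The three types of
equations become, respectively, $x_i=u$, $x_ix_j=x_l$ and the Diophantine
condition of Proposition \ref{P5.2}a).

We obtain effectively a system of the form \eqref{E0}. The results of this
section hold for every $u\in U\setminus\{1\}$, so this system is solvable in
$M$ if and only if $\Sigma$ is solvable in $\N$. The assertion now follows
from Matiyasevich's theorem.
\end{proof}

\end{document}
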